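\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\tM}{\widetilde M}
\newcommand{\tR}{\widetilde R}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[CR transversality without iterated Segre mappings]
{CR transversality without iterated Segre mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ebenfelt and Rothschild that a
finite, or merely Segre finite, formal mapping between generic
submanifolds of the same dimension in $\bC^N$ is CR transversal when the
target is of finite type. Earlier proofs in arbitrary codimension depend
on the characterization of finite type by iterated Segre mappings. Ours
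computes one Jacobian determinant in two coordinate systems, and uses
finite type only through its definition by Lie brackets. The same
computation also yields the later theorem of Ebenfelt and Son on mappings
of generic full rank.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof, in full
generality, of the transversality theorem of Ebenfelt and Rothschild
\cite{ER06} for holomorphic and formal mappings between generic
submanifolds of $\bC^N$.

We first fix the terminology. A smooth real submanifold $M\subset\bC^N$ of
codimension $d$ is {\it generic} if it has local defining functions
$\rho_1,\ldots,\rho_d$ with $\partial\rho_1,\ldots,\partial\rho_d$ linearly
independent. It is of {\it finite type} at $p$ if its tangent $(1,0)$ and
$(0,1)$ vector fields, together with their iterated brackets, span
$\bC T_pM$. A holomorphic germ $H\colon(\bC^N,p)\to(\bC^N,\tilde p)$ is
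{\it CR transversal} at $p$ to a generic submanifold $\tM$ through
$\tilde p$ if
\begin{equation}\label{e:trans}
T^{1,0}_{\tilde p}\tM+dH(T^{1,0}_p\bC^N)=T^{1,0}_{\tilde p}\bC^N .
\end{equation}
The main result of \cite{ER06} concerns formal manifolds and formal Segre
finite mappings. It is contained in Theorem \ref{t:main} below, and has
the following special case.

\begin{Thm}[Ebenfelt--Rothschild]\label{t:ER}
Let $M,\tM\subset\bC^N$ be smooth generic submanifolds of equal dimension
through $p$ and $\tilde p$, and let $H\colon(\bC^N,p)\to(\bC^N,\tilde p)$
be a holomorphic germ with $H(M)\subset\tM$. If $H$ is finite and $\tM$ is
of finite type at $\tilde p$, then $H$ is CR transversal to $\tM$ at $p$.
\end{Thm}

For hypersurfaces, this is due to Baouendi and Rothschild \cite{BR90}.
Related results of Hopf lemma type were obtained by Forn\ae ss \cite{F78}
for pseudoconvex hypersurfaces, by Chirka and Rea \cite{CR94} in higher
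codimension, and by Lamel and Mir \cite{LM06} for formal hypersurfaces; for
recent work on mappings into hyperquadrics, see Huang, Zhang, and Zhu
\cite{HZZ26}. Ebenfelt and Son \cite{ES12} answered the questions left open
in \cite{ER06} by proving the next theorem, in which $\Jac H$ denotes the
Jacobian determinant of $H$.

\begin{Thm}[Ebenfelt--Son]\label{t:ES}
Let $M,\tM\subset\bC^N$ be smooth generic submanifolds of equal dimension
through $p$ and $\tilde p$, and let $H\colon(\bC^N,p)\to(\bC^N,\tilde p)$
be a holomorphic germ with $H(M)\subset\tM$. If $\Jac H\not\equiv0$ and $M$
is of finite type at $p$, then $H$ is CR transversal to $\tM$ at $p$.
\end{Thm}

We know of two earlier proofs of the main result of \cite{ER06}. Both rest
on the theorem of Baouendi, Ebenfelt, and Rothschild that finite type is
equivalent to generic full rank of the iterated Segre mappings
(\cite{BER96}; \cite[Theorem 3.1.9]{BER99b}). The original proof
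differentiates an iterated reflection identity, applies a refinement of
this rank criterion along a special subspace, and reaches a contradiction
on a suitably chosen formal curve. The second and simpler proof is that of
\cite{ES12}. It starts from \cite[Proposition 2.3]{ER06}, where the
criterion is applied to both manifolds to show that $M$ is of finite type
and $\Jac H\not\equiv0$. It then uses unique factorization to propagate
the zeros of a factor of $\Jac H$ along the iterated Segre mappings, and
concludes by the criterion again.

Our proof of Theorem \ref{t:main} needs neither the rank criterion nor any
other theorem about finite type, and it uses no curve selection or
factorization. The complexification of $M$ has two natural coordinate
systems. Computing the Jacobian of the complexified mapping in each of them
gives an identity between $\Jac H$ and its conjugate. By lifting brackets
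of vector fields from $\tM$, we show that $\Jac H$ does not vanish
identically on the Segre variety of $M$ at $p$. The terms of lowest order
in the identity then give transversality.

The ingredients have precedents. Solving for tangential derivatives by
Cramer's rule is the usual first step of the reflection principle (see
\cite{BER99a}), and the relation between the tangential and normal ranks of
a CR mapping is the subject of \cite{CR94}. Our Jacobian identity is a close
relative of the divisibility relations in \cite[Lemma 3.1]{ES12}. For
hypersurfaces, lowest order terms of determinants are compared in
\cite[Section 4]{ER06}, following \cite{BR90}, and in \cite{A08}. What we
believe to be new is the route through the restriction of $\Jac H$ to a
single Segre variety, which makes iteration unnecessary.

The paper is organized as follows. Section \ref{s:prel} introduces the
formal setting and the Jacobian identity. The main theorem is stated and
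proved in Section \ref{s:main}. In Section \ref{s:last} we deduce Theorem
\ref{t:ER} and, as a supplement, prove Theorem \ref{t:ES}. Results in
\cite{ER06} and \cite{ES12} are numbered as in the arXiv versions.

\section{Formal manifolds, finite type, and the Jacobian
identity}\label{s:prel}

If $f$ is a tuple of formal power series, then $I(f)$ denotes the ideal
generated by its components, and $\bar f$ is obtained by conjugating its
coefficients. A {\it formal generic submanifold} $M$ of codimension $d$
through $0\in\bC^N$ is given by an ideal $I(\rho)\subset\bC[[Z,\zeta]]$,
where $Z,\zeta\in\bC^N$ and $\rho=(\rho_1,\ldots,\rho_d)$ satisfies
$$
\rho(0)=0,\qquad \rho(Z,\zeta)=\bar\rho(\zeta,Z),\qquad
\operatorname{rank}\rho_Z(0)=d .
$$
Put $n=N-d$. We use normal coordinates $Z=(z,w)$, $\zeta=(\chi,\tau)$ in
$\bC^n\times\bC^d$ (see \cite[Chapter IV]{BER99a}). In these, $I(\rho)$ is
generated by $w-Q(z,\zeta)$ and hence, by the reality of $\rho$, also by
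$\tau-\bar Q(\chi,Z)$. The only part of the normalization that we need is
\begin{equation}\label{e:normal}
Q(z,0)\equiv0 .
\end{equation}
It says that the Segre variety $\{\rho(Z,0)=0\}$ is $\{w=0\}$, and it can be
arranged by the implicit function theorem.

Let $R:=\bC[[Z,\zeta]]/I(\rho)$. Eliminating either $w$ or $\tau$ exhibits
$R$ as a power series ring in $m=2n+d$ variables in two ways:
\begin{equation}\label{e:coord}
R=\bC[[x]]=\bC[[y]],\qquad x=(z,\zeta),\quad y=(\chi,Z).
\end{equation}
A {\it vector field on $M$} is an operator
$\sum r_l\,\partial/\partial x_l$ with $r_l\in R$. It is of type $(1,0)$ if
it annihilates $\zeta$, and of type $(0,1)$ if it annihilates $Z$; these are
the restrictions to $M$ of the tangent formal vector fields of the
respective types. In particular, for $j=1,\ldots,n$,
$$
X_j:=\frac{\partial}{\partial z_j}\ \text{ in the coordinates $x$},\qquad
Y_j:=\frac{\partial}{\partial \chi_j}\ \text{ in the coordinates $y$}
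$$
are of type $(1,0)$ and $(0,1)$, respectively. The manifold $M$ is of
{\it finite type} at $0$ if the Lie algebra generated by the vector fields
of these two types contains $m$ elements $V_1,\ldots,V_m$ that are linearly
independent at $0$, that is, for which $\det(V_ix_k)$ is a unit of $R$.

Let $\tM$ be a second formal generic submanifold of codimension $d$ through
$0\in\bC^N$; we mark the objects attached to it with a tilde. A formal
mapping $H\colon(\bC^N,0)\to(\bC^N,0)$ {\it sends $M$ into $\tM$}, written
$H(M)\subset\tM$, if the substitution $f\mapsto f(H(Z),\bar H(\zeta))$
carries $I(\tilde\rho)$ into $I(\rho)$. We assume this from now on, and
denote the induced homomorphism by
$$
\varphi\colon\tR\to R .
$$
Write $H=(F,G)$ in the normal coordinates $(\tilde z,\tilde w)$, and put
$$
h(z):=F(z,0),\qquad J(Z):=\Jac H(Z).
$$
In $R$ we have
\begin{equation}\label{e:map}
G(Z)=\tQ(F(Z),\bar H(\zeta)).
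\end{equation}
Setting $\zeta=0$ and using \eqref{e:normal} for both manifolds gives
$G(z,0)\equiv0$. Thus $h$ is the mapping induced between the Segre
varieties, and
\begin{equation}\label{e:Jsegre}
J(z,0)=\Jac h(z)\,\det G_w(z,0).
\end{equation}
Since $G_z(0)=0$ and $T_0^{1,0}\tM=\bC^n\times\{0\}$, the CR transversality
condition \eqref{e:trans} at $0$ amounts to $\det G_w(0)\neq0$.

Define two elements of $R$ by
$$
a:=\det(X_jF_k),\qquad b:=\det(Y_j\bar F_k),
$$
where $F=F(Z)$ and $\bar F=\bar F(\zeta)$. In the coordinates $x$ we have
$F=F(z,Q(z,\zeta))$, which reduces to $h(z)$ when $\zeta=0$. Likewise, in
the coordinates $y$, $\bar F$ reduces to $\bar h(\chi)$ when $Z=0$. Hence
\begin{equation}\label{e:ab}
a|_{\zeta=0}=\Jac h(z),\qquad b|_{Z=0}=\Jac\bar h(\chi).
\end{equation}
We shall call \eqref{e:jac} below the {\it Jacobian identity}.

\begin{Pro}\label{p:jac}
Let $\Delta:=\det(\partial\varphi(\tilde x)/\partial x)$. There is a unit
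$u\in R$ such that
\begin{equation}\label{e:jac}
\Delta=a\,\bar J(\zeta)=u\,b\,J(Z).
\end{equation}
\end{Pro}

\begin{proof}
We have $\varphi(\tilde x)=(F,\bar H)$ and $\varphi(\tilde y)=(\bar F,H)$.
Since $X_j\bar H=0$ and $Y_jH=0$,
$$
\frac{\partial\varphi(\tilde x)}{\partial x}=
\begin{pmatrix}XF&*\\0&\bar H_\zeta\end{pmatrix},\qquad
\frac{\partial\varphi(\tilde y)}{\partial y}=
\begin{pmatrix}Y\bar F&*\\0&H_Z\end{pmatrix},
$$
where $XF$ and $Y\bar F$ are the matrices with columns $X_jF$ and
$Y_j\bar F$. The determinants are $a\bar J(\zeta)$ and $bJ(Z)$. By the chain
rule, the first is the second multiplied by the unit
$u=\varphi(\det(\partial\tilde x/\partial\tilde y))
\det(\partial y/\partial x)$.
\end{proof}

It remains to recall three nondegeneracy conditions. The mapping $H$ is
{\it finite} if its multiplicity $\mult H:=\dim_\bC\bC[[Z]]/I(H)$ is finite.
It is {\it Segre finite} if $h$ is finite, and {\it not totally degenerate}
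if $\Jac h\not\equiv0$. The following relations are standard (cf.\
\cite[Lemma 6.2]{ER06}); we include the proof for completeness.

\begin{Lem}\label{l:finite}
{\rm (i)} If $H$ is finite, then so is $h$.

{\rm (ii)} If $h$ is finite and $\det G_w(0)\ne0$, then $H$ is finite and
$\mult H=\mult h$.

{\rm (iii)} If $h$ is finite, then $\Jac h\not\equiv0$.
\end{Lem}

\begin{proof}
Since $G(z,0)\equiv0$, we can write $G=C(Z)w$ for a matrix $C$ with
$C(0)=G_w(0)$. Therefore $I(H)\subset I(F,w)=I(h,w)$, with equality if
$\det G_w(0)\neq0$. As $\bC[[Z]]/I(h,w)\cong\bC[[z]]/I(h)$, this proves (i)
and (ii). Statement (iii) is the textbook fact that a finite formal mapping
$(\bC^n,0)\to(\bC^n,0)$ has nonzero Jacobian determinant
\cite[Theorem 5.1.37]{BER99a}.
\end{proof}

\section{CR transversality of Segre finite mappings}\label{s:main}

We now come to the main theorem.

\begin{Thm}\label{t:main}
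Suppose that the formal mapping $H\colon(\bC^N,0)\to(\bC^N,0)$ sends a
formal generic submanifold $M$ into a formal generic submanifold $\tM$ of
the same dimension, and that $\tM$ is of finite type at $0$.
\smallskip

{\rm (a)} If $H$ is not totally degenerate, then it is CR transversal to
$\tM$ at $0$.
\smallskip

{\rm (b)} If $H$ is finite, or only Segre finite, then it is finite and CR
transversal to $\tM$ at $0$, and $\mult H=\mult h$.
\end{Thm}

Part (b) is \cite[Theorem 3.1]{ER06}, together with the multiplicity
statement of \cite[Theorem 1.4]{ER06}. Part (a) is \cite[Theorem 4.1]{ER06}
when $d=1$; for general $d$ it can also be obtained by combining
\cite{ES12} with \cite[Proposition 2.3]{ER06}.

The proof consists of two lemmas, in which we keep the notation of Section
\ref{s:prel}. The idea of the first is as follows. At a general point of the
subset $\{w=0\}$ of the complexification of $M$, the mapping $(H,\bar H)$
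takes the $(1,0)$ and $(0,1)$ directions isomorphically onto those of the
target. The image of its differential there contains all brackets as well,
and so is the whole tangent space. In the formal setting, passing to a
general point is replaced by allowing denominators.

\begin{Lem}\label{l:A}
If $\tM$ is of finite type at $0$ and $\Jac h\not\equiv0$, then
$J(z,0)\not\equiv0$.
\end{Lem}

\begin{proof}
The ideal $I(w)$ is prime in $R=\bC[[\chi,z,w]]$. Let
$$
S:=\{f/g\colon f,g\in R,\ g\notin I(w)\}.
$$
An element of $R$ is invertible in $S$ exactly when it lies outside $I(w)$,
so we must show that $J(Z)$ is invertible in $S$. The elements of $I(w)$
vanish when $Z=0$ and, by \eqref{e:normal}, also when $\zeta=0$. Hence $a$
and $b$ are invertible in $S$, by \eqref{e:ab}.

The operators $V=\sum s_l\,\partial/\partial x_l$ with $s_l\in S$ map $S$
into itself and form a Lie algebra. Call such an operator a {\it lift} of a
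vector field $\tV$ on $\tM$ if
\begin{equation}\label{e:lift}
V(\varphi(f))=\varphi(\tV f)\quad\text{for all }f\in\tR .
\end{equation}
By the chain rule, it suffices to check \eqref{e:lift} on the components of
$\tilde x$, or on those of $\tilde y$.

Let $\tV$ be of type $(1,0)$, and try $V=\sum c_jX_j$. Both sides of
\eqref{e:lift} vanish on the components of $\tilde\zeta$. On the components
of $\tilde z$, the condition reads
$$
\sum_{j=1}^n c_j\,X_jF_k=\varphi(\tV\tilde z_k),\qquad k=1,\ldots,n.
$$
This linear system has determinant $a$, so it can be solved in $S$. Thus
every $(1,0)$ vector field on $\tM$ has a lift. So does every $(0,1)$ vector
field, by the same argument with $Y_j$, $\tilde y$, and $b$. It is immediate
from \eqref{e:lift} that linear combinations and brackets of lifts are lifts
of the corresponding linear combinations and brackets.

Since $\tM$ is of finite type, there are therefore vector fields
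$\tV_1,\ldots,\tV_m$ on $\tM$, with lifts $V_1,\ldots,V_m$, such that
$\det(\tV_i\tilde x_k)$ is a unit of $\tR$. By \eqref{e:lift} and the chain
rule,
$$
\varphi\big(\det(\tV_i\tilde x_k)\big)
=\det\big(V_i\varphi(\tilde x_k)\big)=\det(V_ix_l)\,\Delta .
$$
The left side is a unit, so $\Delta$ is invertible in $S$. By \eqref{e:jac},
so is its factor $J(Z)$.
\end{proof}

The second lemma requires no assumption of finite type.

\begin{Lem}\label{l:B}
If $J(z,0)\not\equiv0$, then $\det G_w(0)\neq0$.
\end{Lem}

\begin{proof}
Regard the elements of $R=\bC[[z,\zeta]]$ as power series in $\zeta$ with
coefficients in $\bC[[z]]$. By the {\it initial form} of a nonzero element
we mean its nonzero homogeneous part of lowest degree in $\zeta$. Since
$\bC[[z]]$ is an integral domain, the initial form of a product is the
product of the initial forms.

At $\zeta=0$, the elements $J(Z)$ and $a$ reduce to $J(z,0)$ and
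$\Jac h(z)$. These are nonzero, by the hypothesis and \eqref{e:Jsegre}, and
so they are the initial forms of $J(Z)$ and $a$. The initial form of
$\bar J(\zeta)\not\equiv0$ is a nonzero polynomial $P(\zeta)$ that does not
depend on $z$. By \eqref{e:jac}, $ub\ne0$; let $c(z,\zeta)$ be its initial
form. Taking initial forms in \eqref{e:jac} and using \eqref{e:Jsegre}, we
obtain
$$
\Jac h(z)\,P(\zeta)=c(z,\zeta)\,\Jac h(z)\,\det G_w(z,0).
$$
Cancel $\Jac h(z)$, and then set $z=0$. This gives
$P(\zeta)=c(0,\zeta)\det G_w(0)$, and hence $\det G_w(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:main}$]
Lemmas \ref{l:A} and \ref{l:B} give (a). In (b), the mapping $h$ is finite
and $\Jac h\not\equiv0$, by Lemma \ref{l:finite} (i) and (iii). Hence $H$ is
CR transversal by (a), and Lemma \ref{l:finite} (ii) gives the remaining
assertions.
\end{proof}

\section{Closing remarks and proofs of Theorems \ref{t:ER} and
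\ref{t:ES}}\label{s:last}

We translate $p$ and $\tilde p$ to $0$, and replace $H$ and the defining
functions of $M$ and $\tM$ by their Taylor series. This preserves the
hypotheses of both theorems and does not affect condition \eqref{e:trans}.
Theorem \ref{t:ER} is then a special case of Theorem \ref{t:main} (b).

Theorem \ref{t:ES} was not used above, but it too follows quickly from the
Jacobian identity. The idea of factoring a common divisor of $J$ and
$\bar J$ is that of Ebenfelt and Son \cite[Lemmas 3.1 and 3.2]{ES12}. In
place of their propagation along Segre mappings, we use the classical
observation that a derivation annihilating a nonzero series preserves the
ideal of each of its prime factors (cf.\ \cite{S67}).

\begin{proof}[Proof of Theorem $\ref{t:ES}$]
Applying the $X_j$ to \eqref{e:map} gives $XG=A\,XF$, where
$A:=\tQ_{\tilde z}(F,\bar H)$ vanishes at $0$. Since $XH=H_z+H_wQ_z$, column
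and row operations give
$$
J(Z)=\det\begin{pmatrix}XF&F_w\\XG&G_w\end{pmatrix}=a\,\delta,\qquad
\delta:=\det(G_w-AF_w).
$$
As $J\not\equiv0$, both $a$ and $\delta$ are nonzero, and \eqref{e:jac}
yields $\bar J(\zeta)=ub\delta$.

Suppose that $\delta(0)=\det G_w(0)$ vanishes, and let $q$ be a prime factor
of $\delta$ in the unique factorization domain $R$. Write $J(Z)=q^kr$ with
$k\geq1$ and $q\nmid r$. If $V$ is a $(0,1)$ vector field on $M$, then
$$
0=V(J(Z))=kq^{k-1}r\,Vq+q^k\,Vr,
$$
so $q$ divides $Vq$. Using $\bar J(\zeta)$, we get the same conclusion for
$(1,0)$ vector fields. The vector fields that preserve $I(q)$ form a Lie
algebra and an $R$-module. Since $M$ is of finite type, they therefore
include every $\partial/\partial x_l$. It follows that all derivatives of
$q$ lie in $I(q)$ and so vanish at $0$. Thus $q=0$, a contradiction.
\end{proof}

We end with a remark on Lemma \ref{l:B}. Together with \eqref{e:Jsegre}, it
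shows that for arbitrary formal generic submanifolds of the same dimension,
$H$ is both CR transversal and not totally degenerate if and only if
$\Jac H$ does not vanish identically on the Segre variety of $M$ at $0$. In
Theorem \ref{t:main}, finite type serves only to guarantee this
nonvanishing. It cannot be dropped: the finite mapping $(z,w)\mapsto(z,w^2)$
sends $\{\operatorname{Im}w=0\}\subset\bC^2$ into itself and is not CR
transversal at $0$.

\end{document}
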